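# The sharp bound for (χ,b)-factors of cusp forms on metaplectic and symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wu proved that a factor $(\chi,b)$ of the Arthur parameter of a genuine cuspidal representation of $\mathrm{Mp}_{2n}$ satisfies $b\le n+1$. We determine exactly which $b$ occur, for every number field, every $n$ and every quadratic character $\chi$. Over a totally imaginary field they are the even $b$ with $b(b+2)\le 8n$. We prove a symplectic analogue and a bound for factors $(\tau,b)$ of arbitrary rank. We deduce the optimal Ramanujan exponent for cusp forms and the smallest possible lowest occurrence index in the theta correspondence.

## 1. Introduction

Let $F$ be a number field with adele ring $\mathbb A$, and fix a nontrivial character $\psi$ of $\mathbb A/F$. Let $G_n$ be $\mathrm{Mp}_{2n}$ or $\mathrm{Sp}_{2n}$, and put $N=2n$ or $N=2n+1$ respectively. Representations of metaplectic groups are always genuine.

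By Arthur [A] and Gan–Ichino [GI], an irreducible representation $\sigma$ in the discrete spectrum of $G_n$ has an Arthur parameter $\phi(\sigma)=\boxplus_i(\tau_i,b_i)$, which depends on $\psi$ in the metaplectic case. Here $\tau_i$ is a self-dual unitary cuspidal representation of $\mathrm{GL}_{d_i}(\mathbb A)$, we have $\sum d_ib_i=N$, and $\tau_i$ is orthogonal exactly when $b_i\equiv N \pmod 2$. For almost all $v$ the Satake parameters, viewed as multisets, satisfy

$$c_v(\sigma)=\bigsqcup_i c_v(\tau_i)\cdot[b_i],\qquad [b]=\{q_v^{(b-1)/2},q_v^{(b-3)/2},\dots,q_v^{(1-b)/2}\}.\tag{1}$$

We call $(\tau_i,b_i)$ a *factor* of $\sigma$, of *rank* $d_i$. Like [W1], we take this classification as given.

### Previous results

Wu [W1, Theorem 0.1] proved that a rank one factor $(\chi,b)$ of a cuspidal representation of $\mathrm{Mp}_{2n}(\mathbb A)$ has $b\le n+1$. The symplectic analogue goes back to Kudla–Rallis [KR]. Wu's later paper [W2] treats all classical groups, again with bounds linear in $n$.

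For $\mathrm{Sp}_{2n}$ over totally imaginary fields, Jiang and Liu [JL2] gave criteria for an Arthur packet to have no cuspidal member. They later proved the wave front set bound relevant to these criteria [JL3]. They obtained the Ramanujan exponent $n/2$ for even $n$. For odd $n\ge5$ and totally imaginary $F$ they obtained $(n-1)/2$. They left open whether the latter is sharp, and how to construct extremal cusp forms.

### Results

Throughout the introduction $n,b\ge1$, and $\chi$ is a Hecke character with $\chi^2=1$.

**Theorem A.**

1. Some cuspidal representation of $\mathrm{Mp}_{2n}(\mathbb A)$ has the factor $(\chi,b)$ if and only if $b$ is even and
$$\begin{cases} b\le n+1 &\text{if $F$ has a real place},\\ b(b+2)\le 8n&\text{if $F$ is totally imaginary}.\end{cases}$$
2. Let $F$ be totally imaginary and $\chi\ne1$. Some cuspidal representation of $\mathrm{Sp}_{2n}(\mathbb A)$ has the factor $(\chi,b)$ if and only if $b$ is odd and $(b+1)^2\le 8n+4$.

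For even $b$, the conditions $b(b+2)\le8n$ and $(b+1)^2\le 8n+4$ are equivalent. Over a totally imaginary field, part 1 is strictly stronger than Wu's bound for $n=5$ and for all $n\ge7$. For $n=100$ it replaces $b\le100$ by $b\le26$.

In part 2, necessity also holds for $\chi=1$. Sufficiency can fail for $\chi=1$, since $(1,1)$ is never a factor for $\mathrm{Sp}_2$.

**Theorem B.**

1. Let $F$ be totally imaginary. Every rank $d$ factor $(\tau,b)$ of a cuspidal representation of $G_n(\mathbb A)$ satisfies
$$b+\min(b,d)\le 2\sqrt{2n+1}.$$
2. Equality occurs in every rank. If $1\le d\le b$ and $b+d=2\sqrt{2n+1}$, then some cuspidal representation of $\mathrm{Sp}_{2n}$ over $\mathbb Q(\zeta_5)$ has a factor $(\tau,b)$ of rank $d$.

Let $B$ be the largest $b$ allowed by Theorem A for the given group and field.

**Corollary C (optimal Ramanujan exponent).** Let $G_n=\mathrm{Mp}_{2n}$ with $F$ arbitrary, or $G_n=\mathrm{Sp}_{2n}$ with $n\geq2$ and $F$ totally imaginary. If $\sigma$ is cuspidal, then at every place where (1) holds, the elements of $c_v(\sigma)$ have absolute value at most $q_v^{(B-1)/2}$. Some cuspidal $\sigma$ attains this bound at almost all places.

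For $\mathrm{Sp}_{2n}$ this exponent is $\lfloor\sqrt{2n+1}\rfloor-1$. So the exponent $(n-1)/2$ of Jiang and Liu is sharp for $n=5$ and for no odd $n\ge7$. The examples with exponent $n/2$ cited in [JL2] use anisotropic quadratic spaces of dimension $n$, which for $n\ge5$ require a real place.

For $\sigma$ cuspidal on $\mathrm{Mp}_{2n}$, let $\mathrm{LO}_{\psi,\chi}(\sigma)$ be the least dimension of an odd-dimensional quadratic space with character $\chi$ to which $\sigma$ has a nonzero theta lift. Wu shows that it is at least $n$. She also shows that the Eisenstein series attached to $\chi\otimes\sigma$ has no pole beyond $n/2+1$.

**Corollary D.** As $\sigma$ ranges over the cuspidal representations of $\mathrm{Mp}_{2n}(\mathbb A)$, the minimum of $\mathrm{LO}_{\psi,\chi}(\sigma)$ is $2n+1-B$. The largest pole of the Eisenstein series attached to $\chi\otimes\sigma$ has maximum $(B+1)/2$.

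### Methods and credit

The upper bound follows the strategy of [JL2], which compares the Fourier coefficients a cusp form must have with those its parameter permits. For $\mathrm{Sp}_{2n}$, Proposition 3.2 can also be deduced from [JL3]. We give a direct proof, in the spirit of [MW1], that includes the metaplectic group. We then solve the resulting extremal problem for partitions.

The main new point is that this bound is attained for every $n$. We iterate local first occurrences, an idea familiar from Adams–Moy [AM] and from Mœglin's work on unipotent representations. We globalize by the method of Howe and Piatetski-Shapiro [HPS]. The construction at a real place is the classical one with harmonic theta series.

## 2. Results used

**Fourier coefficients.** Let $W_n$ be the symplectic space of dimension $2n$, and equip $\mathfrak g=\mathfrak{sp}(W_n)$ with the trace form. Unipotent subgroups are identified with their canonical lifts to the metaplectic cover.

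Let $f\in\mathfrak g$ be nilpotent with all Jordan blocks of even size. Complete it to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\mathfrak g_i$ be the $i$-eigenspace of $\operatorname{ad}h$. Then $f\in\mathfrak g_{-2}$, and $\mathfrak g_i=0$ for odd $i$. Put
$$\mathfrak u_f=\mathfrak g_{\ge2},\qquad U_f=\exp\mathfrak u_f,\qquad \psi_f(\exp Y)=\psi(\operatorname{tr}(fY)).$$

**(F)** Every cuspidal representation of $G_n(\mathbb A)$ has a nonzero $(U_f,\psi_f)$-Fourier coefficient for some $F$-rational $f$ with only even Jordan blocks [GRS]. If $F$ is totally imaginary, $f$ can be chosen so that each block size occurs at most four times [JL1, Theorem 5.3]. See also [GGS, §8].

**Localization.** Let $k$ be a $p$-adic field.

**(L)** Let a unipotent $k$-group $R$ act algebraically on a variety $Z$. Let $\mathcal F$ be an $R(k)$-equivariant $\ell$-sheaf on $Z(k)$, and $\xi$ a character of $R(k)$. If the compactly supported sections of $\mathcal F$ have a nonzero $(R(k),\xi)$-equivariant functional, then some stalk $\mathcal F_z$ has a nonzero $(R(k)_z,\xi)$-equivariant functional.

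This is [BZ, Theorems 6.9 and 6.15]; all modulus characters involved are trivial.

**Theta correspondence.** For a quadratic space $V$ of dimension $m$, put $\chi_V=(\,\cdot\,,(-1)^{m(m-1)/2}\det V)$. Take $G_n$ metaplectic if $m$ is odd and symplectic if $m$ is even. Then $G_n\times \mathrm O(V)$ acts on $\mathcal S(V^n)$ by the Weil representation $\omega$. Over a local field, irreducible representations $\sigma$ and $\pi$ *correspond* if $\sigma\boxtimes\pi$ is a quotient of $\omega$.

We count the stabilizer of any nonzero totally isotropic subspace as a proper parabolic subgroup. Thus the split $\mathrm O(2)$ has no supercuspidal representations. The following hold over a $p$-adic field.

**(T1)** Fix an irreducible supercuspidal representation of one member of the pair, and let the other member run through a Witt tower. A corresponding representation is supercuspidal if and only if it lies at the first occurrence ([K]; [MVW, Ch. 3, IV.4]).

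**(T2)** Let $\sigma$ be an irreducible representation of $G_n$. There are two Witt towers with given $\chi_V$ and the appropriate parity, and the dimensions at which $\sigma$ first occurs in them sum to $4n+4$. If $\pi$ is an irreducible representation of $\mathrm O(V)$, and $n(\pi)$ is the least $n$ at which it occurs, then $n(\pi)+n(\pi\otimes\det)=\dim V$. These are the conservation relations [SZ].

**(T3)** Suppose all data are unramified, $2n\ge m$, and $\sigma$ and $\pi$ correspond. Then $c(\sigma)=\chi_V(\varpi)\cdot\big(c(\pi)\sqcup[2n+1-m]\big)$ ([R1], [K]; see [GI] for the metaplectic normalization). In particular, the even Weil representation of $\mathrm{Mp}_{2r}$ has Satake parameter $[2r]$.

## 3. The upper bound

Let $k$ be a $p$-adic field. Let $P\subset\mathrm{Sp}(W_n)$ be a parabolic subgroup with nilradical $\mathfrak u_P$ and Levi factor $\mathrm{GL}_{a_1}\times\dots\times\mathrm{GL}_{a_s}\times\mathrm{Sp}(W')$.

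Let $\rho$ be the tensor product of characters of the $\mathrm{GL}_{a_i}$ with the trivial representation of $\mathrm{Sp}(W')$. In the metaplectic case, take instead genuine characters and the Weil representation of $\mathrm{Mp}(W')$. We allow $W'=0$. Let $I(\rho)$ be the induced representation of $G_n(k)$, and let $f$ be as in §2.

**Lemma 3.1.** Suppose $I(\rho)$ has a nonzero $(U_f,\psi_f)$-equivariant functional. Then there is $X=X_0+X_1$, with $X_0\in\mathfrak{sp}(W')$ and $X_1\in\mathfrak u_P$, such that
$$\operatorname{rk}f^j\le\operatorname{rk}X^j\quad\text{for all }j.$$
Here $X_0=0$ in the symplectic case, and $\operatorname{rk}X_0\le1$ in the metaplectic case.

*Proof.* Apply (L) to the action of $U_f$ on $P\backslash\mathrm{Sp}(W_n)$. After conjugating $(P,\rho)$, which does not affect the assertion, $\rho$ has a nonzero $(R,\psi_f)$-equivariant functional, where $R=U_f\cap P$. Let $\mathfrak r=\mathfrak u_f\cap\mathfrak p$. We claim that there is an $X_0$ of the stated kind with
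$$\operatorname{tr}(fY)=\operatorname{tr}(X_0Y)\qquad(Y\in\mathfrak r).\tag{2}$$

In the symplectic case $R$ acts trivially on $\rho$, so $X_0=0$ works.

In the metaplectic case $R$ acts on $\rho$ through its image in $\mathrm{Sp}(W')$. This image is unipotent, so it stabilizes a Lagrangian $L\subset W'$. Realize the Weil representation on the locally constant functions $\varphi$ on $W'$ that are compactly supported modulo $L$ and satisfy
$$\varphi(x+l)=\psi(c\langle x,l\rangle)\varphi(x)\qquad(l\in L).$$
Here $c\in k^\times$ is a normalizing constant. The group $R$ acts by $\varphi(x)\mapsto\varphi(r^{-1}x)$.

These functions are the compactly supported sections of an $\ell$-sheaf on $W'/L$ with one-dimensional stalks. The stabilizer of $x+L$ in $R$ is $\{\exp Y: Y\in\mathfrak r,\ Yx\in L\}$. For such $Y$ and $j\ge2$,
$$\langle x,Y^jx\rangle=-\langle Yx,Y^{j-1}x\rangle=0.$$
Hence $\exp Y$ acts on the stalk by $\psi(c\langle Yx,x\rangle)$.

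By (L) there is therefore an $x$ such that the linear form $\operatorname{tr}(fY)-c\langle Yx,x\rangle$ vanishes on the kernel of the map $\mathfrak r\to W'/L$, $Y\mapsto Yx$. Since $L$ is dual to $W'/L$, this form equals $2c\langle Yx,l\rangle$ for some $l\in L$. Put $w=x+l$. As $\langle Yl,l\rangle=0$, we get
$$\operatorname{tr}(fY)=c\langle Yw,w\rangle\qquad(Y\in\mathfrak r).$$
So (2) holds with $X_0(y)=c\langle y,w\rangle w$, proving the claim.

By (2), $f-X_0$ lies in $(\mathfrak u_f\cap\mathfrak p)^\perp=\mathfrak g_{\ge0}+\mathfrak u_P$. Thus $X=X_0+X_1\in f+\mathfrak g_{\ge0}$ for some $X_1\in\mathfrak u_P$. As $t\to0$ we have $t^2\operatorname{Ad}(t^h)X\to f$, and rank cannot increase in a limit. ∎

Write $\epsilon\in\{0,1\}$ for the parity of $d$.

**Proposition 3.2.** Let $\sigma$ be cuspidal, with a nonzero $(U_f,\psi_f)$-coefficient, where $f$ has even block sizes $p_1,p_2,\dots$. If $(\tau,b)$ is a factor of $\sigma$ of rank $d$, then
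$$\sum_i\min(p_i,d)\ge bd-\epsilon.\tag{3}$$

*Proof.* The central character of $\tau$ has order at most two. Choose a place $v\nmid2$ at which all data are unramified, (1) holds, and this character is trivial.

The multiset $c_v(\tau)$ is stable under inversion and has product $1$. So it consists of pairs $\alpha_j^{\pm1}$ for $1\le j\le\lfloor d/2\rfloor$, together with a single $1$ if $d$ is odd. If $d$ is odd, then $\tau$ is orthogonal, and so $b\equiv N\pmod 2$.

Take the Levi subgroup
$$\mathrm{GL}_b^{\lfloor d/2\rfloor}\times\mathrm{GL}_1^{t}\times\mathrm{Sp}(W'),\qquad \dim W'=2\epsilon\lfloor b/2\rfloor,$$
with $t$ determined by the rank. On the $j$-th copy of $\mathrm{GL}_b$ take the unramified character with Satake parameter $\alpha_j\cdot[b]$. For odd $d$, the remaining copy of $[b]$ is the parameter of the trivial representation of $\mathrm{Sp}_{b-1}$, or of the even Weil representation of $\mathrm{Mp}_b$. Choose the characters of $\mathrm{GL}_1^t$ to account for the rest of $c_v(\sigma)$.

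The resulting $I(\rho)$ has a spherical constituent with parameter $c_v(\sigma)$, so $\sigma_v$ is a subquotient of $I(\rho)$. The Fourier coefficient gives a nonzero $(U_f,\psi_f)$-equivariant functional on $\sigma_v$. Twisted Jacquet functors are exact, so $I(\rho)$ has one too. Let $X$ be given by Lemma 3.1.

If an endomorphism $X$ of $M$ preserves a subspace $M'$, then for $a,c\ge0$,
$$\operatorname{rk}(X^{a+c}|M)\le\operatorname{rk}(X^a|M')+\operatorname{rk}(X^c|M/M').$$
Indeed, $X^cM\subset M'+M''$ for a subspace $M''$ of dimension $\operatorname{rk}(X^c|M/M')$, and we apply $X^a$. Now use this repeatedly, with exponents $0$ and $1$, on an $X$-stable filtration. It shows that $\dim\ker X^d$ is at least the sum of the nullities of $X$ on any $d$ of the graded pieces.

Apply this to the self-dual flag defining $P$. There are $d-\epsilon$ graded pieces of dimension $b$ on which $X$ is zero. If $d$ is odd, use also the middle piece $W'$, on which $X_0$ has nullity at least $b-1$. Therefore
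$$\sum_i\min(p_i,d)=\dim\ker f^d\ge\dim\ker X^d\ge bd-\epsilon.\qquad∎$$

**Lemma 3.3.** Let $(p_i)$ be a partition of $2n$ into even parts, each of multiplicity at most four. If $1\le d\le b$ and (3) holds, then $(b+d)^2\le8n+4$.

*Proof.* Put $\kappa=(b+d)/2$ and $\lambda=\kappa/d\ge1$. Write $x_+=\max(x,0)$, and set
$$g(x)=(\kappa-x)_+-\lambda(d-x)_+ .$$
Then $g(x)$ equals $(\lambda-1)x$ on $[0,d]$, equals $\kappa-x$ on $[d,\kappa]$, and vanishes for $x\geq\kappa$. Hence $g(x)\ge0$ and $x+g(x)\ge\lambda\min(x,d)$ for all $x\ge0$.

For $x\ge0$, summing an arithmetic progression gives
$$T(x):=4\sum_{j\ge1}(x-2j)_+=(x-1)^2-\big(x-1-2\lfloor x/2\rfloor\big)^2 .$$
In particular $T(\kappa)\le(\kappa-1)^2$ and $T(d)=d^2-2d+\epsilon$. The hypothesis on the parts gives
$$\sum_i g(p_i)\le4\sum_{j\ge1}g(2j)=T(\kappa)-\lambda T(d).$$
Combining these facts with (3),
$$2n\ge\lambda(bd-\epsilon)-(\kappa-1)^2+\lambda(d^2-2d+\epsilon)=\kappa(b+d-2)-(\kappa-1)^2=\kappa^2-1.\qquad∎$$

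**Proof of Theorem B(1).** If $d\le b$, combine (F), Proposition 3.2 and Lemma 3.3. If $d>b$, then $b^2\le bd\le 2n+1$. ∎

**Proof of necessity in Theorem A.** A quadratic character is orthogonal, so $b\equiv N\pmod2$. For totally imaginary $F$, take $d=1$ in Theorem B(1). For arbitrary $F$, (F) and (3) show that some partition of $2n$ into even parts has at least $b-1$ parts. This recovers Wu's bound $b\le n+1$. ∎

## 4. Cuspidal vectors in the Weil representation

Let $k$ be a $p$-adic field with $p$ odd and residue field of order $q$. Let $\eta$ be the nontrivial unramified quadratic character of $k^\times$.

Call a vector of $\omega$ *cuspidal* if its image vanishes in the Jacquet module of every proper parabolic subgroup of $G_n$ and of $\mathrm O(V)$, standard or not. Call the pair $(W_n,V)$ *cuspidal* if $\omega$ has a nonzero cuspidal vector.

The cuspidal vectors form a subrepresentation. Supercuspidal representations of our groups have compactly supported matrix coefficients, so they split off from any smooth representation [BZ, §2]. Hence $(W_n,V)$ is cuspidal if and only if some supercuspidal representations of $G_n$ and $\mathrm O(V)$ correspond.

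We first construct cuspidal pairs of nearly equal size. For $n\ge1$, let $E_0/k$ be the unramified extension of degree $n$. Let $\zeta\in E_0$ be a root of unity of order $q^n-1$, and put $\gamma=\sqrt\zeta$. Then $E=k(\gamma)$ is a quadratic extension of $E_0$, with conjugation $\bar\gamma=-\gamma$. Realize
$$W_n=\big(E,\ \operatorname{tr}_{E/k}(\gamma x\bar y)\big),\qquad V_E=\big(E,\ \operatorname{tr}_{E/k}(x\bar y)\big).$$
The orthogonal decomposition $E=E_0\oplus\gamma E_0$ shows that $(-1)^n\det V_E$ equals $N_{E_0/k}(\zeta)$ modulo squares. This is a nonsquare unit, so $\chi_{V_E}=\eta$. For $n=0$ put $V_E=0$.

**Lemma 4.1.** If $V_0$ is anisotropic or zero, and $V=V_E\perp V_0$, then $(W_n,V)$ is cuspidal.

*Proof.* For $n=0$ there are no proper parabolic subgroups, so assume $n\ge1$.

Let $\mathbb W=\operatorname{Hom}(W_n,V)$, with symplectic form $\langle w_1,w_2\rangle=\operatorname{tr}(w_1^*w_2)$. The adjoint is defined by $(wx,y)_V=\langle x,w^*y\rangle_{W_n}$. Let $w\in\mathbb W$ be the inclusion of $E$. Then
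$$w^*w=-\gamma^{-1}\in\mathfrak{sp}(W_n),\qquad ww^*=(-\gamma^{-1})\oplus0\in\mathfrak{so}(V).$$
Since $\gamma$ generates $E$ and $V_0$ is anisotropic, neither operator preserves a nonzero totally isotropic subspace. So neither lies in a proper parabolic subalgebra $\mathfrak p=\mathfrak u_P^\perp$.

On the two Lie algebras, the form $Y\mapsto\langle w,Y\cdot w\rangle$ is, up to sign, the trace pairing with these two operators. It is therefore nonzero on every $\mathfrak u_P$. By compactness of the flag varieties, we can choose $Y_P\in\mathfrak u_P$, in a bounded set independent of $P$, with $\langle w,Y_P\cdot w\rangle=1$.

Let $H(x)$, for $x\in\mathbb W$, be the Heisenberg operators on $\omega$. For a normalizing constant $c\ne0$ they satisfy
$$H(x+y)=\psi(c\langle x,y\rangle)H(x)H(y),\qquad \omega(g)H(x)\omega(g)^{-1}=H(gx).$$
Fix a nonzero vector $\Phi_0$, and fix $a\in k$ with $\psi(ca)\ne1$. For $t\in k^\times$ put
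$$\Phi=H(tw)\Phi_0,\qquad g_P=\exp(at^{-2}Y_P),\qquad y_P=t(g_Pw-w).$$
As $|t|\to\infty$ we have $g_P\to1$, $y_P\to0$ and $\langle tw,y_P\rangle\to a$, uniformly in $P$. The first limit also holds in the cover, because the canonical lift of $g_P$ is the square of either lift of $\exp(at^{-2}Y_P/2)$.

So for large $|t|$, all the operators $\omega(g_P)$ and $H(y_P)$ fix $\Phi_0$, and
$$\omega(g_P)\Phi=H(tw+y_P)\Phi_0=\psi(ca)\Phi .$$
Since $g_P$ lies in the unipotent radical of $P$ and $\psi(ca)\ne1$, the nonzero vector $\Phi$ is cuspidal. ∎

**Proposition 4.2.** Let $n\ge0$ and $b\ge-2$ satisfy $(b+1)^2\le8n+4$. Then there is a cuspidal pair $(W_n,V)$ with $\dim V=2n+1-b$.

If $b$ is even, $\chi_V$ can be prescribed arbitrarily. If $b$ is odd, one can take $\chi_V=\eta^\delta$, where $\delta\in\{0,1\}$ depends only on $(n,b)$.

*Proof.* For $-2\le b\le1$, apply Lemma 4.1 with $\dim V_0=1-b$. Anisotropic spaces of dimensions $1$ and $3$ exist with every discriminant. In dimension $2$, take the norm form of the unramified quadratic extension, whose character is $\eta$. This gives the assertions about $\chi_V$.

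For $b\ge2$ we use induction on $b$. Put
$$n'=n+1-b,\qquad b'=b-4.$$
Then
$$8n'+4-(b'+1)^2=8n+4-(b+1)^2\ge0.$$
In particular $n'\ge0$. By induction there are corresponding supercuspidal representations $\sigma'$ of $G_{n'}$ and $\pi'$ of $\mathrm O(V')$, where $\dim V'=2n'+1-b'$.

By (T1), $V'$ is the first occurrence of $\sigma'$ in its tower. By (T2), the first occurrence $V$ of $\sigma'$ in the other tower with the same character has dimension
$$4n'+4-\dim V'=2n+1-b.$$
Let $\pi$ be a representation of $\mathrm O(V)$ corresponding to $\sigma'$. By (T1) it is supercuspidal, and by (T1) in the other direction $n(\pi)=n'$. Now (T2) gives
$$n(\pi\otimes\det)=\dim V-n'=n.$$
By (T1) once more, the supercuspidal representation $\pi\otimes\det$ corresponds to a supercuspidal representation of $G_n$. Thus $(W_n,V)$ is cuspidal, and $\chi_V=\chi_{V'}$. ∎

## 5. The global construction

Let $V$ be a quadratic space over $F$ of dimension $m\ge1$ that is not a hyperbolic plane. For $\Phi\in\mathcal S(V(\mathbb A)^n)$ put
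$$\theta_\Phi(g,h)=\sum_{x\in V(F)^n}\omega(g,h)\Phi(x).$$
Irreducible cuspidal representations $\sigma$ of $G_n(\mathbb A)$ and $\pi$ of $\mathrm O(V)(\mathbb A)$ are *paired* if some $\theta_\Phi$ has a nonzero Petersson product with a vector of $\sigma\boxtimes\pi$. In that case $\sigma_v$ and $\pi_v$ correspond at all finite places.

The next lemma uses the stable range device of [GI].

**Lemma 5.1.** If $\sigma$ and $\pi$ are paired and $b=2n+1-m\ge1$, then $(\chi_V,b)$ is a factor of $\sigma$.

*Proof.* Choose $r>\max(m,n)$. The theta lift of $\pi$ to $G_r$ is nonzero, because we are in the stable range [R2].

The lift is also square-integrable. Indeed, on a Siegel set with torus coordinates $a_1,\dots,a_r$, its elements are $O(\prod|a_i|^{m/2})$. The integral of $\prod|a_i|^{m-2(r-i+1)}$ over the Siegel cone converges, since the partial sums $j(m-2r+j-1)$ of the exponents are negative for $1\le j\le r$.

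The lift thus lies in the discrete spectrum. Let $\Sigma$ be an irreducible summand, and put $b^*=2r+1-m>b$. Both $\sigma_v$ and $\Sigma_v$ correspond to $\pi_v$. So for almost all $v$, (T3) gives
$$c_v(\Sigma)\sqcup\chi_V(\varpi_v)[b]=c_v(\sigma)\sqcup\chi_V(\varpi_v)[b^*].$$

By Jacquet–Shalika [JS], an isobaric sum is determined by almost all of its Satake parameters. A formal sum of pairs $(\tau,b)$ is in turn determined by its isobaric sum, because the characters of the irreducible representations of $\mathrm{SL}_2(\mathbb C)$ are linearly independent. Hence
$$\phi(\Sigma)\boxplus(\chi_V,b)=\phi(\sigma)\boxplus(\chi_V,b^*).$$
Since $b\ne b^*$, the pair $(\chi_V,b)$ occurs in $\phi(\sigma)$. ∎

**Lemma 5.2.** Let $v_0$ be a place and $0\ne\Phi_{v_0}\in\mathcal S(V(F_{v_0})^n)$. Suppose that $\theta_\Phi$ is cuspidal in both variables for every pure tensor $\Phi$ with this component at $v_0$. Then there exist paired cuspidal representations $\sigma$ and $\pi$.

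*Proof.* By density there is $x_0\in V(F)^n$ with $\Phi_{v_0}(x_0)\ne0$. Complete $\Phi_{v_0}$ to a pure tensor $\Phi$ with $\Phi(x_0)\ne0$.

At a finite place $v_1\ne v_0$, multiply $\Phi_{v_1}$ by the characteristic functions of compact open sets shrinking to $x_0$. By dominated convergence, the resulting values $\theta(1,1)$ tend to $\Phi(x_0)$. So we may assume $\theta_\Phi\ne0$.

A cuspidal function of uniform moderate growth is rapidly decreasing [MW2, I.2]. Thus $\theta_\Phi$ is a nonzero element of the cuspidal $L^2$-space of $G_n\times\mathrm O(V)$. That space is a Hilbert sum of representations $\sigma\boxtimes\pi$, and $\theta_\Phi$ projects nontrivially to one of them. ∎

**Proof of sufficiency in Theorem A.** Put $m=2n+1-b$, which is at least $1$ under the stated inequalities. By Lemmas 5.1 and 5.2, it suffices to find $V$ of dimension $m$ with $\chi_V=\chi$, together with a function $\Phi_{v_0}$ as in Lemma 5.2.

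*Case 1: $F$ is totally imaginary and $(b+1)^2\le8n+4$.* If $b$ is even, take any finite place $v_0\nmid2$. If $b$ is odd and $\chi\ne1$, use Chebotarev's theorem to choose $v_0\nmid2$ with $\chi_{v_0}=\eta^\delta$.

Proposition 4.2 gives a cuspidal pair $(W_n,V_{v_0})$ with character $\chi_{v_0}$. Diagonalize $V_{v_0}$. Represent the square classes of its first $m-1$ entries by elements of $F^\times$, and choose the last entry in $F^\times$ so that the global character is $\chi$. This defines a space $V$ over $F$ with the given completion at $v_0$.

Let $\Phi_{v_0}$ be a nonzero cuspidal vector. Consider a constant term of $\theta_\Phi$, evaluated at a fixed point $(g,h)$, as a linear functional of the $v_0$-component of $\Phi$. It is invariant under the unipotent radical of a proper parabolic subgroup over $F_{v_0}$. It therefore vanishes on $\Phi_{v_0}$, as required.

*Case 2: $v_0$ is a real place, $b$ is even and $b\le n+1$.* Now $m$ is odd and $m\ge n$. Take $V=\langle a,\dots,a\rangle$, with $a\in F^\times$ chosen so that $\chi_V=\chi$. This space is definite at $v_0$, hence anisotropic over $F$. So cuspidality in $h$ is automatic.

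Identify $V(F_{v_0})^n$ with the real $m\times n$ matrices, with columns $x_1,\dots,x_n$. Put
$$\Phi_{v_0}(x)=\det(x_{ij})_{1\le i,j\le n}\,\exp\Big(-\pi\sum x_{ij}^2\Big).$$
This function lies in the $\bigwedge^n\mathbb C^m$-isotypic subspace for the compact group $\mathrm O(m)$. That subspace is stable under $G_n(\mathbb R)\times \mathrm O(m)$.

Every function in this subspace vanishes on $\{x_1=0\}$. Indeed, the stabilizer of such a point contains a conjugate of $\mathrm O(m-n+1)$. This group has no nonzero fixed vector in $\bigwedge^n\mathbb C^m$, since each standard basis vector is negated by a sign change in one of the last $m-n+1$ coordinates.

The unipotent radical of each standard proper parabolic subgroup of $G_n$ contains the highest root subgroup $Z$ in its centre. In the Schrödinger model, $z\in Z$ acts by multiplication by $\psi(cz(x_1,x_1))$, for a constant $c\ne0$. Since $V$ is anisotropic,
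$$\int_{Z(F)\backslash Z(\mathbb A)}\theta_\Phi(zg,h)\,dz=\sum_{x_1=0}\omega(g,h)\Phi(x)=0.$$
Hence $\theta_\Phi$ is cuspidal in $g$. This completes the proof of Theorem A. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** In all the stated cases $B\ge2$. Let $(\tau,b)$ be a factor of $\sigma$ of rank $d$. The elements of $c_v(\tau)$ have absolute value less than $q_v^{1/2}$ [JS]. So the factor satisfies the required bound if $b\le B-1$.

Suppose $b\ge B$. If $d=1$, then $b=B$ by the necessity part of Theorem A, and $\tau$ is a unitary character, so the bound holds. If $d\ge2$, we claim that $b=B$ and $d=2$.

- If $F$ has a real place, this follows from $B\ge n$ and $bd\le2n$.
- If $F$ is totally imaginary, then $(B+3)^2>8n+4$. So Theorem B(1) gives $b+\min(b,d)\le B+2$, whence $b=B$ and $\min(b,d)=2$. If $d\ge3$, this forces $B=2$, so the group is metaplectic and $n\le2$. That contradicts $bd\le2n$.

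Since $b=B\equiv N\pmod2$, the representation $\tau$ of $\mathrm{GL}_2$ is orthogonal. Its central character $\omega_\tau$ is therefore nontrivial, and $\tau\cong\tau\otimes\omega_\tau$. By [LL], $\tau$ is dihedral, hence tempered. This proves the bound.

By Theorem A some cuspidal representation has a factor $(\chi,B)$, and it attains the bound. ∎

**Proof of Corollary D.** Put $m=\mathrm{LO}_{\psi,\chi}(\sigma)$, and suppose $m\le 2n$. The first nonzero theta lift in a tower is cuspidal [R2]. So $\sigma$ is paired with a cuspidal representation of some $\mathrm O(V)$ with $\dim V=m$ and $\chi_V=\chi$. Lemma 5.1 and Theorem A give $m\ge2n+1-B$. This inequality is trivial if $m>2n$.

The representation constructed in §5 for $b=B$ has a nonzero lift in dimension $2n+1-B$, so equality is attained.

Finally, Wu proves two facts in [W1, §6]. The largest positive pole of the Eisenstein series, if there is one, equals $n+1-\frac12\mathrm{LO}_{\psi,\chi}(\sigma)$. A first occurrence in dimension $m$ produces a pole at $n+1-m/2$. Together these give the second assertion. ∎

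## 7. Equality in every rank

We prove Theorem B(2). Write $S_j$ for the $j$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$. We use two further results.

**(M)** Let $\kappa$ be odd with $\kappa^2=2n+1$. Consider an Arthur parameter of $p$-adic $\mathrm{Sp}_{2n}$ that is trivial on the Weil group, and whose restriction to the diagonal of $\mathrm{SL}_2\times\mathrm{SL}_2$ is $S_1\oplus S_3\oplus\dots\oplus S_{2\kappa-1}$. Then its packet contains a supercuspidal representation.

This is a special case of Mœglin's construction [M]. Since $\kappa$ is odd, one of the two alternating sequences of $\kappa$ signs has product $1$. It defines a supercuspidal representation [X1, Theorem 3.3]. This representation is the member of the packet with $\underline l=0$ and these signs [X2, §§6–7].

**(AMF)** A member $\otimes\sigma_v$ of the global packet of $\phi$ occurs in the discrete spectrum if the product of its local characters on the component group $\mathcal S_\phi$ equals Arthur's character $\varepsilon_\phi$ [A, Theorem 1.5.2]. The character $\varepsilon_\phi$ is trivial if all symplectic root numbers $\varepsilon(\frac12,\tau_i\times\tau_j)$ equal $1$. Every local packet has a member with trivial character [A, Proposition 7.4.1].

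**Proof of Theorem B(2).** The hypothesis says that $\kappa=(b+d)/2$ is an odd integer with $\kappa^2=2n+1$. In particular $b\equiv d\pmod2$. The field $F=\mathbb Q(\zeta_5)$ has two complex places, and $11$ splits into four places.

The elliptic curve $X_0(11)$ has split multiplicative reduction at $11$ and good reduction elsewhere. Its $(d-1)$-st symmetric power is automorphic by Newton–Thorne [NT]. Let $\tau$ be the base change of this representation to $F$ [AC], in the unitary normalization.

Then $\tau$ is self-dual and tempered, with trivial central character. It is unramified at the finite places not dividing $11$. At the four places above $11$ it is the Steinberg representation, with parameter $S_d$. Hence $\tau$ is cuspidal, and it is orthogonal for odd $d$ and symplectic for even $d$.

The local root numbers of $\tau$ are signs. They equal $1$ at unramified places, and they agree at Galois conjugate places. Since there are four ramified places and two infinite places, $\varepsilon(\frac12,\tau)=1$.

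Now put
$$\phi=(\tau,b)\boxplus(1,b-d-1)\boxplus(1,b-d-3)\boxplus\dots\boxplus(1,1),$$
where only the first term is present if $b=d$. Its summands are distinct and of orthogonal type, its determinant is trivial, and its dimension is $bd+(b-d)^2/4=2n+1$. So $\phi$ is a discrete Arthur parameter for $\mathrm{Sp}_{2n}$, and $\varepsilon_\phi=1$.

By the Clebsch–Gordan formula,
$$S_d\otimes S_b=S_{b-d+1}\oplus S_{b-d+3}\oplus\dots\oplus S_{b+d-1}.$$
So (M) applies to $\phi_v$ for each $v\mid11$.

Normalize the packets by a Whittaker datum coming from $\mathbb Q$. At the four places above $11$, choose the same supercuspidal member of the packet of $\mathrm{Sp}_{2n}(\mathbb Q_{11})$. The four resulting quadratic characters of $\mathcal S_\phi$ are equal, so their product is trivial. At every other place choose a member with trivial character, unramified almost everywhere.

By (AMF) the tensor product occurs in the discrete spectrum. It has a supercuspidal component, so it is cuspidal. Its parameter contains $(\tau,b)$. ∎
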